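# Massive 2-form field and the order and stability of the holographic ferromagnetic phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the holographic ferromagnet built from a self-interacting massive 2-form field in AdS₄, with full back reaction and for all couplings with $J<0$ and $0<\lambda^2<4m^2$. We prove that homogeneous magnetized black branes exist if and only if the temperature is below the zero-mode temperature $T_c$. The global minimum of the free energy leaves the paramagnetic phase continuously at $T_c$, with critical exponent $1/2$. A first-order transition out of this phase is therefore impossible, even to a disconnected branch. We then drop the assumption of homogeneity and find in closed form the temperature $T_*$ below which the paramagnetic brane is unstable to spatially modulated magnetization. It always exceeds $T_c$, and the growth rate of the instability increases linearly with momentum.

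## I. Introduction

The AdS/CFT correspondence describes ordered phases of strongly coupled systems by hairy black branes. For ferromagnetism, Cai and Yang proposed a massive 2-form field coupled to the Maxwell field strength [1]. Cai, Yang, Wu and Zhang [2] studied this model in two probe limits and with back reaction. Following the hairy branch numerically for selected couplings, they concluded that the transition is always second order. They left open whether inhomogeneity can appear spontaneously.

The model has since been extended to massive gravity [3], Lifshitz backgrounds [4] and nonlinear electrodynamics [5]; see [6] for a review. The extensions known to us are numerical or use a probe limit. They do not settle the order of the transition, since back reaction does produce first-order transitions in other models [7], and following one branch cannot exclude others.

In this paper we answer both questions analytically, with dynamical gravity.

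**(A)** Homogeneous hairy solutions, with or without nodes, do not exist for $T\ge T_c$. For every $0<T<T_c$ the free energy is minimized by a magnetized solution. The transition at $T_c$ is second order.

**(B)** Perturbations in the sector containing the magnetization have a growing mode if and only if $T<T_*$, where $T_*$ is given by (24). Whenever $T_c>0$, one has $T_*>T_c\,(1-\lambda^2/4m^2)^{-1/2}$.

Reduced mass functionals and virial identities for black holes are standard [8]. The new step in (A) is an identity weighted by the enclosed spacetime volume, which compares any hairy solution with the trivial one. The mechanism behind (B) is known for vector fields, where a negative effective mass brings ghost or gradient instabilities [9–11], and it has been pointed out for form fields [12]. What we add is the exact threshold and the existence of growing modes for the coupled 2-form, Maxwell and metric perturbations.

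Section II describes the model, and section III gives the ansatz and defines $T_c$. Sections IV and V prove (A) and (B), and section VI is a summary. Two technical steps are given in the appendices.

## II. The Model

With the AdS radius and $16\pi G$ set to one, the Lagrangian is

$$
\mathcal R+6-F^2-\lambda^2\Big[\frac{(dM)^2}{12}+\frac{m^2}{4}M^2+\frac12M^{\mu\nu}F_{\mu\nu}+\frac J8({}^*M_{\mu\nu}M^{\mu\nu})^2\Big]. \tag{1}
$$

The factor $1/2$ is that of [1]; it is the one that gives the field equations of [2]. We take $J<0$ and $0<\lambda^2<4m^2$, as in [2], and define

$$
\epsilon=\frac{\lambda^2}{4m^2}\in(0,1),\qquad \alpha=\frac{|J|}{m^4(1-\epsilon)} .
$$

We work in the grand canonical ensemble, with $T>0$ and no external magnetic field.

## III. Ansatz and trivial solution

The homogeneous ansatz is

$$
ds^2=-r^2fN^2dt^2+\frac{dr^2}{r^2f}+r^2(dx^2+dy^2),\quad A=\phi\,dt,\quad M=p\,dt\wedge dr+\rho\,dx\wedge dy .
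$$

The equation for $p$ gives $p=\phi'/(m^2+4|J|\rho^2/r^4)$. The Maxwell equation then integrates to $\sqrt{1-\epsilon}\,\phi'=qNW/r^2$, with $q$ constant and

$$
u=\lambda\rho,\qquad \psi=\frac u{r^2},\qquad w=\frac{\alpha\psi^2}{1+\alpha\psi^2/\epsilon},\qquad W=1-w .
$$

We abbreviate

$$
Q=q^2,\qquad n=\frac{m^2u^2}{4r^2},\qquad K=\frac{fu'^2}{4},\qquad P=3r^2-n-\frac{QW}{r^2}.
$$

The remaining equations, equivalent to those of [2], are

$$
\frac{N'}{N}=\frac{u'^2}{4r^3},\qquad (r^3Nf)'=NP,\qquad (Nfu')'=-2N\,\partial_uP. \tag{2}
$$

A *solution* has a regular horizon at $r_h$, has $f>0$ outside it, and satisfies $N(\infty)=1$. It is source free, meaning $u,\,ru'=O(r^{-\Delta})$ with $\Delta(\Delta+1)=m^2$ and $\Delta>0$. It is *hairy* if $u\not\equiv0$. Its temperature, chemical potential and magnetization are given by

$$
\tau\equiv4\pi T=\frac{NP}{r}\Big|_{r_h},\qquad \nu\equiv\sqrt{1-\epsilon}\,\mu=qI,\qquad I=\int_{r_h}^\infty\frac{NW}{r^2}dr,\qquad \mathfrak m=-\frac\lambda2\int_{r_h}^\infty\frac{Nu}{r^2}dr .
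$$

For each $(\tau,\nu)$ there is exactly one trivial solution $u=0$, $N=1$. If its horizon radius is $s$, then $f=f_0(r/s)$ with

$$
f_0(r)=1-\frac{1+Q_0}{r^3}+\frac{Q_0}{r^4},\qquad \tau=s(3-Q_0),\qquad \nu^2=s^2Q_0 . \tag{3}
$$

Thus

$$
\frac T\mu=\frac{\sqrt{1-\epsilon}\,(3-Q_0)}{4\pi\sqrt{Q_0}} \tag{4}
$$

decreases as $Q_0$ runs over $(0,3)$.

Static homogeneous perturbations of this brane are governed by

$$
\mathcal E_{Q_0}[v]=\int_1^\infty\Big[f_0v'^2+\Big(m^2-\frac{4\alpha Q_0}{r^4}\Big)\frac{v^2}{r^2}\Big]dr,
$$

on the space $\mathcal H$ of functions with $\int(v'^2+v^2/r^2)\,dr<\infty$. This form strictly decreases with $Q_0$. Let $Q_c$ be the value at which its lowest eigenvalue vanishes, $v_c>0$ the zero mode, and $T_c$ the corresponding temperature (4). If no such value exists in $(0,3)$, put $Q_c=3$ and $T_c=0$.

The form is positive when $4\alpha Q_0\le m^2$. The constant function belongs to $\mathcal H$, is not a zero mode, and gives $\mathcal E_{Q_0}[1]=m^2-4\alpha Q_0/5$. Hence

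$$
m^2<4\alpha Q_c<5m^2\quad\text{if }T_c>0,\qquad\qquad 12\alpha\le5m^2\quad\text{if }T_c=0. \tag{5}
$$

In particular $T_c>0$ whenever $12\alpha>5m^2$. For $m^2<3/8$ this covers more couplings than the AdS₂ criterion $12\alpha>m^2+3/2$ used in [2].

## IV. Phase transition with back reaction

### A. Off-shell and on-shell free energy

For arbitrary $r_h>0$, $q$ and $u\in\mathcal H$, define $N$ and $f$ by the first two equations in (2), and put

$$
E=r_h^3+\int_{r_h}^\infty(3r^2-NP)\,dr,\qquad G=E-\frac{\tau r_h^2}{2}-2\nu q . \tag{6}
$$

Here $f=1-E/r^3+\dots$ at infinity, and $2G$ is the grand potential density. Varying $u$ gives

$$
\delta G=\int\big(\tfrac12Nfu'\delta u'-N\partial_uP\,\delta u\big)dr .
$$

Varying $q$ and $r_h$ gives $\nu=qI$ and $\tau r_h=NP|_{r_h}$. So the solutions are the critical points of $G$. Appendix A shows that $G$ attains its infimum at a solution. On the trivial solution, $G$ takes the value

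$$
G_0=s^3-\tfrac12\tau s^2-\nu^2s .
$$

Now take a hairy solution and scale it to $r_h=1$. Unmarked integrals run from $1$ to $\infty$. Define

$$
Y=\psi^2\frac{\partial w}{\partial\psi^2}=w\Big(1-\frac w\epsilon\Big)=Ww-\Big(\frac1\epsilon-1\Big)w^2. \tag{7}
$$

We need three identities. First, multiplying the last equation in (2) by $u/4$ and integrating gives

$$
\int N\Big(K+n-\frac{QY}{r^2}\Big)dr=0. \tag{8}
$$

In particular, hair requires $Q>0$.

Second, (2) implies $[(1-N)r^3Nf]'=NP-N^2(P+K)$. The bracket vanishes at both ends, so

$$
\int N^2(P+K)\,dr-\int NP\,dr=0, \tag{9}
$$

where the two integrands are to be combined before integrating.

Third, (2) implies $(NK)'=-N\partial_uP\,u'-N'P+3NK/r$. Also $r\partial_rP-2P=4n+4Q(W-Y)/r^2$. Therefore $\Theta=N(P+K)/r^2$ satisfies

$$
\Theta'=\frac{ND}{r^3},\qquad D=4n+K+\frac{4Q(W-Y)}{r^2}, \tag{10}
$$

with $\Theta(1)=\tau$ and $\Theta=3+O(r^{-4})$ at infinity.

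Multiply (10) by $r^3$, integrate by parts and use (8). This gives the Smarr relation

$$
3E=\tau+4QI,\qquad G=-E/2 . \tag{11}
$$

Definition (6) can also be written as $E=V+\int Nn\,dr+QI$, where $V=1+\int3r^2(1-N)\,dr$. Hence

$$
3V\le\tau+QI. \tag{12}
$$

### B. Comparison of a hairy solution with the trivial one

Let $\ell>0$ satisfy the two conditions

$$
3\ell^{-3}\ge\tau+QI,\qquad 4\alpha Q\ell^4\le5m^2. \tag{13}
$$

Define a weight $\xi(r)$ by

$$
r^3\xi^3=\ell^{-3}+\int_1^r3\tilde r^2N\,d\tilde r .
$$

By (12) and (13), $\xi\ge1$. Clearly $r\xi\ge1/\ell$. Since $(1/r\xi)'=-N/(r^2\xi^4)$, we also have

$$
\int\frac{N}{r^2\xi^4}\,dr=\ell. \tag{14}
$$

Multiply (10) by $r^3\xi^3$ and integrate by parts. Using (9),

$$
\int\xi^3ND\,dr=\frac{3-\tau}{\ell^3}+3\int N\Big(n+\frac{QW}{r^2}\Big)dr .
$$

Subtracting (8) and inserting (7), we obtain the exact identity

$$
\frac{3-\tau}{\ell^3}=\int N\Big\{(\xi^3-1)(4n+K)+\frac Q{r^2}\Big[(4\xi^3-1)\Big(W^2+\frac{1-\epsilon}{\epsilon}w^2\Big)-2W\Big]\Big\}dr. \tag{15}
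$$

We bound the integrand pointwise. Since $w\le\alpha\psi^2$, the second condition in (13) gives

$$
r^2n\ \ge\ \frac{m^2r^4w}{4\alpha}\ \ge\ \frac{Q(r\ell)^4w}{5}\ \ge\ \frac{Qw}{5\xi^4}.
$$

We claim that for all $\xi\ge1$,

$$
(4\xi^3-1)W^2-2W+\frac{4(\xi^3-1)w}{5\xi^4}\ \ge\ 4W-\frac3{\xi^4}. \tag{16}
$$

Indeed, $\xi^4$ times the difference of the two sides is $c_2w^2-2c_1w+c_0$, with

$$
c_2=4\xi^7-\xi^4>0,\qquad c_1=(\xi^3-1)\big(4\xi^4-\tfrac25\big),\qquad c_0=4\xi^7-7\xi^4+3 .
$$

Expanding, we find

$$
c_2c_0-c_1^2=(\xi-1)^2\Big[(\xi^2+\xi+1)^2\Big(\frac{16\xi^4}{5}-\frac4{25}\Big)-3\xi^4(3\xi^2+2\xi+1)\Big].
$$

This is non-negative, because $(\xi^2+\xi+1)^2>3\xi^2+2\xi+1$ and $16\xi^4/5-4/25>3\xi^4$. This proves (16).

Dropping $K\ge0$ in (15) and using (14) and (16), we arrive at

$$
\frac{3-\tau}{\ell^3}\ \ge\ Q(4I-3\ell)+\mathcal D,\qquad \mathcal D=3Q\,\frac{1-\epsilon}{\epsilon}\int\frac{Nw^2}{r^2}dr>0. \tag{17}
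$$

Now let $(s,Q_0)$ describe the trivial solution with the same $\tau$ and $\nu$, and assume

$$
4\alpha Q_0\le5m^2. \tag{18}
$$

By (5), this holds for all $T\ge T_c$ and also slightly below $T_c$. Put $z=sI$. From (3) and $\nu^2=QI^2$, together with $I\le1$,

$$
Q=\frac{Q_0z^2}{I^4},\qquad \tau=\frac{z(3-Q_0)}{I},\qquad \tau+QI\le\frac{z(3-Q_0)+z^2Q_0}{I^3}.
$$

Suppose $z\ge1$. Then $\ell=Iz^{-2/3}$ satisfies (13), and (17) gives

$$
3-\tau>Q_0(4-3z^{-2/3})\ge Q_0 .
$$

This contradicts $\tau=z(3-Q_0)/I\ge3-Q_0$.

Hence $z<1$. Then $\ell=I$ satisfies (13), and (17) gives

$$
3-\tau-QI^4\ge I^3\mathcal D .
$$

Finally, expanding both sides with the help of (11) verifies the identity

$$
G_0-G=\frac\tau6(s-1)^2(2s+1)+\frac{QI}{3}(z-1)^2(z+2)+\frac{s^3}{3}(3-\tau-QI^4).
$$

We conclude that, under (18), **every hairy solution has strictly lower free energy than the trivial solution at the same $T$ and $\mu$**:

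$$
G_0-G\ \ge\ \tfrac13z^3\mathcal D>0. \tag{19}
$$

No assumption on the size, sign or monotonicity of $u$ was made.

### C. Tensor hairy solutions and the order of the transition

Fix $\tau$ and vary $\nu\ge0$. Let $\nu_c$ correspond to $Q_c$, with $\nu_c=\infty$ if $T_c=0$. Put $g(\nu)=G_0-\min G\ge0$. This function is continuous, because $\min G$ is finite and concave in $\nu$. By (8), $g(0)=0$.

*No hair for $T\ge T_c$.* For $\nu\le\nu_c$, (19) shows that a hairy solution exists if and only if $g(\nu)>0$. Suppose this happens somewhere in that range, and let $\nu_1=\inf\{\nu:g(\nu)>0\}$. By continuity, $\nu_1<\nu_c$ and $g(\nu_1)=0$, so the only solution at $\nu_1$ is trivial.

Choose $\nu_j\to\nu_1$ with $g(\nu_j)>0$. The minimizers at $\nu_j$ are hairy. By Appendix A, a subsequence converges to the trivial solution at $\nu_1$. By Appendix B, however, there is no small hair near a trivial solution with $Q_0<Q_c$. This contradiction proves the claim.

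*Magnetization for $T<T_c$.* Here $\mathcal E_{Q_0}[v]<0$ for some $v$. In units with $s=1$, and at fixed $r_h$ and $q$,

$$
G[\eta v]=G_0+\tfrac14\eta^2\mathcal E_{Q_0}[v]+O(\eta^4).
$$

So the minimizer is hairy. Since $|u|$ is also a minimizer, it solves (2), and therefore $u$ has no node. Hence $\mathfrak m\neq0$.

*Critical behavior.* As $\nu\downarrow\nu_c$, the minimizers converge to the trivial solution, which is the only solution at $\nu_c$. They therefore lie on the bifurcating curve of Appendix B. Along this curve $u=\eta v_c+O(\eta^3)$ in units of $r_h$, and

$$
\nu=\nu_c+\kappa\eta^2+O(\eta^4).
$$

The charge $q$ differs by $O(\eta^2)$ from the charge $q_0$ of the trivial solution at the same $\nu$. Both solutions are critical points of $G$, so $d(G_0-G)=2(q-q_0)\,d\nu$.

If $\kappa$ vanished, this would give $G_0-G=O(\eta^6)$. But (19) gives $G_0-G\ge c\,\eta^4$ with $c>0$. So $\kappa\ne0$, and the absence of hair for $\nu\le\nu_c$ forces $\kappa>0$. Since $v_c>0$, at fixed $\mu$ we obtain

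$$
\mathfrak m\simeq\pm C_1(1-T/T_c)^{1/2},\qquad G_0-G\simeq C_2(1-T/T_c)^2,\qquad C_1,C_2>0. \tag{20}
$$

The entropy is continuous and the specific heat jumps. This proves (A).

## V. Inhomogeneous perturbations of the trivial solution

### A. Quadratic action

Set $s=1$, $q^2=Q_0$ and $U=r^2f_0$. By isotropy we may take the momentum along $x$. The perturbation $\delta M_{xy}$ belongs to the sector that is odd under $y\to-y$, which decouples from the even sector. We parametrize the odd sector by

$$
ds^2=ds_3^2+r^2(dy+h)^2,\qquad A=\bar A+a\,(dy+h),\qquad M=\bar M+b\wedge(dy+h).
$$

Here $ds_3^2=-Udt^2+dr^2/U+r^2dx^2$, and bars denote the background, on which $\bar M=-\bar F/m^2$. The scalar $a$ and the one-forms $h$ and $b$ depend on $(t,r,x)$.

Let $\Gamma=dh$, and contract indices with $ds_3^2$. The quadratic part of (1), multiplied by $\sqrt{-g}=r^2$, is

$$
-\frac{r^4}{4}\Gamma^2-2(1-\epsilon)r^2a\,\bar F\!\cdot\!\Gamma-2(\partial a)^2-\lambda^2\Big[\frac{(db)^2}{4}+\frac{m^2}{2}b^2+b\cdot\partial a-\frac{2|J|p^2}{r^2}b_x^2\Big].
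$$

Introduce

$$
C=\lambda\Big(b+\frac{da}{m^2}\Big),\qquad \chi=2\sqrt{1-\epsilon}\,a,\qquad \beta^2=\frac{\epsilon}{1-\epsilon}.
$$

The first two terms become $-r^4\Gamma^2/4-2q\chi\Gamma_{tr}$. We impose $d\Gamma=0$ with a Lagrange multiplier $\theta$, the usual twist potential, and solve algebraically for $\Gamma$:

$$
\Gamma_{tr}=\frac{\partial_x\theta+2q\chi}{r^4},\qquad \Gamma_{tx}=-\frac{U\theta'}{r^2},\qquad \Gamma_{rx}=-\frac{\partial_t\theta}{r^2U}.
$$

The Lagrangian density then becomes

$$
-\frac{(\partial\theta+2q\chi\,dx)^2}{2r^2}-\frac{(\partial\chi)^2}{2}-\frac{(dC)^2}{4}-\frac{m^2C^2}{2}+\frac{2\alpha q^2}{r^6}\Big(C_x-\frac\beta m\partial_x\chi\Big)^2. \tag{21}
$$

Consider modes with $\operatorname{Re}\gamma>0$ of the form

$$
(\chi,C_t,C_r)=e^{\gamma t}(\hat\chi,\gamma c_t,c_r)\sin kx,\qquad(\theta,C_x)=e^{\gamma t}(\hat\theta,c_x)\cos kx .
$$

Dropping the hats, their equations are $\delta(\gamma^2\mathcal T+\mathcal V-\mathcal S)=0$, where

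$$
\begin{aligned}
\mathcal T&=\int\Big[\frac{\chi^2+m^2c_t^2}{U}+\frac{\theta^2+(c_x-kc_t)^2}{r^2U}+(c_r-c_t')^2\Big]dr,\\
\mathcal V&=\int\Big[U\chi'^2+m^2Uc_r^2+\frac{U\theta'^2+U(c_x'-kc_r)^2}{r^2}+\frac{k^2\chi^2+m^2c_x^2}{r^2}+\frac{(k\theta-2q\chi)^2}{r^4}\Big]dr,\\
\mathcal S&=\int\frac{4\alpha q^2}{r^6}\Big(c_x-\frac{\beta k}{m}\chi\Big)^2dr .
\end{aligned}
$$

We require $\mathcal T+\mathcal V<\infty$ and $\chi(\infty)=0$. At the horizon this selects the ingoing behavior $(r-1)^{\gamma/\tau}$. At infinity it sets to zero the gauge field source, the 2-form source and the boundary metric perturbation $\Gamma_{tx}$.

Pairing the equations with the complex conjugate mode shows that $\gamma^2=(\mathcal S-\mathcal V)/\mathcal T$ is real. So it suffices to consider real fields and $\gamma>0$.

### B. Threshold and growth rate

Put $r_*^4=4\alpha Q_0/[m^2(1-\epsilon)]$. The Cauchy–Schwarz inequality and $1+\beta^2=1/(1-\epsilon)$ give

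$$
\mathcal S-\mathcal V\le\int\Big(\frac{r_*^4}{r^4}-1\Big)\frac{m^2c_x^2+k^2\chi^2}{r^2}\,dr. \tag{22}
$$

Thus there is no growing mode at any momentum when $r_*\le1$.

Suppose now that $r_*>1$, and define

$$
c_*^2=\max_{r\ge1}\,f_0(r)\Big(\frac{r_*^4}{r^4}-1\Big)>0,\qquad \gamma_k^2=\sup\frac{\mathcal S-\mathcal V}{\mathcal T}.
$$

Minimizing the two algebraic terms in $\mathcal T$ that contain $c_t$ gives

$$
\mathcal T\ge\int\Big[\chi^2+\frac{m^2c_x^2}{k^2+m^2r^2}\Big]\frac{dr}{U}. \tag{23}
$$

Together with (22), this yields $\gamma_k^2\le c_*^2(k^2+m^2r_*^2)$.

For a lower bound, take a smooth $\zeta(r)$ of compact support in $(1,\infty)$, and set

$$
(c_t,c_r,c_x,\chi,\theta)=(\zeta,\ \zeta',\ k\zeta,\ -\beta m\zeta,\ 0).
$$

Then $dC=0$, and

$$
\frac{\mathcal S-\mathcal V}{\mathcal T}=\frac{\displaystyle\int\Big[\frac{k^2}{r^2}\Big(\frac{r_*^4}{r^4}-1\Big)\zeta^2-U\zeta'^2-\frac{4\epsilon q^2}{r^4}\zeta^2\Big]dr}{\displaystyle\int\zeta^2\,dr/U}.
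$$

Choose $\zeta$ supported near the point where $c_*^2$ is attained, and then let $k\to\infty$. With the upper bound, this shows that $\gamma_k/k\to c_*$.

It remains to show that a positive supremum is attained. Take a maximizing sequence with $\mathcal T=1$. By (23), $\mathcal S$ is bounded, and hence so is $\mathcal V$. The functions $\chi$ and $c_x$ are then bounded in $H^1$ on compact intervals. The weight $r^{-6}$ in $\mathcal S$ is negligible compared with the weights in (23) at both ends, so $\mathcal S$ is weakly continuous.

A weak limit therefore has $\mathcal T\le1$ and $\mathcal S-\mathcal V\ge\gamma_k^2>0$. It attains the supremum and is a mode with growth rate $\gamma_k$.

Growing modes thus exist exactly when $r_*>1$, that is, when $Q_0>Q_*$ or $T<T_*$, where

$$
Q_*=\frac{m^2(1-\epsilon)}{4\alpha}=\frac{m^2(4m^2-\lambda^2)^2}{64|J|},\qquad \frac{T_*}{\mu}=\frac{\sqrt{1-\epsilon}\,(3-Q_*)}{4\pi\sqrt{Q_*}} . \tag{24}
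$$

If $Q_*\ge3$, there is no instability in this sector. If $T_c>0$, then (5) gives $Q_*<(1-\epsilon)Q_c$, so (4) gives $T_*>T_c/\sqrt{1-\epsilon}$. This proves (B).

For the example $m^2=-J=1/8$, $\lambda=1/2$ of [2], one has $Q_*=1/1024$ and $T_*/\mu\simeq5.40$. This is about three times the Curie temperature $T_c/\mu\simeq1.79$ reported there in the probe limit.

## VI. Summary and discussion

We have proved that the homogeneous ferromagnetic transition of the model (1) is second order for all $J<0$ and $0<\lambda^2<4m^2$ for which it occurs. The result is global: no homogeneous hair exists above $T_c$, and a magnetized minimizer exists at every positive temperature below it. We have not excluded further transitions between magnetized solutions at lower temperature.

We have also shown that the assumption of homogeneity is not dynamically justified. On cooling, the paramagnetic brane becomes unstable at $T_*$, before it reaches $T_c$. The growth rate is unbounded in $k$, so the linearized initial value problem is ill posed for $T<T_*$.

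This corrects the expectation in [1] that non-derivative self-interactions cannot affect the propagation of the 2-form. The potential enters the divergence constraint and so controls the gradient energy of the longitudinal polarization.

Result (A) therefore describes the equilibrium phases of a completion of the model only if that completion suppresses the modulated modes and leaves the homogeneous sector unchanged. We have not constructed such a completion, nor studied the inhomogeneous stability of the magnetized branes.

## Appendix A: Existence and convergence of minimizers

Extend $N$ by zero inside the horizon. Then

$$
V=\int_0^\infty3r^2(1-N)\,dr=r_h^3+\frac14\int_{r_h}^\infty N\Big(1-\frac{r_h^3}{r^3}\Big)u'^2dr .
$$

With $R=V^{1/3}$, integrating the pointwise inequality $(N-1_{r>R})(r^{-2}-r^2R^{-4})\ge0$ gives $\int N\,dr/r^2\ge1/R$. Since $W\ge1-\epsilon$,

$$
G\ge R^3-\frac{\tau R^2}{2}+\frac{(1-\epsilon)q^2}{R}-2\nu q+\int_{r_h}^\infty Nn\,dr .
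$$

So $G$ is bounded below, and $V$, $r_h$, $q$ and $\int Nn\,dr$ are bounded along a minimizing sequence.

Moving the horizon outward to $r$, at fixed $u$ and $q$, changes $G$ by $\int_{r_h}^rNP\,d\tilde r-\tau(r^2-r_h^2)/2$. This tends to $+\infty$ with $r$. Placing the horizon at its minimum, we may assume

$$
\int_{r_h}^rNP\,d\tilde r\ \ge\ \frac\tau2(r^2-r_h^2)\qquad\text{for all }r\ge r_h. \tag{A1}
$$

Since $P\le3r^2$, this gives $1\ge N(r_h)\ge\tau/3r_h$. Thus $r_h$ and $N$ are bounded away from zero. The bounds on $-\ln N(r_h)$, $V$ and $\int Nn\,dr$ now show that $u$ is bounded in $\mathcal H$.

Along a subsequence, $r_h$ and $q$ converge, and $u_j\to u$ weakly and locally uniformly. By Helly's theorem, the monotone functions $N_j$ converge pointwise to some $\tilde N$. The pair $(\tilde N,u)$ satisfies (A1). By Fatou's lemma, (6) evaluated on this pair is at most $\inf G$.

Let $N$ be the lapse determined by $u$ through (2). Weak lower semicontinuity of $\int u'^2dr/r^3$ on each interval shows that $N/\tilde N$ is non-increasing, with limit $1$. Replacing $\tilde N$ by $N$ changes $G$ by

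$$
-\int_{r_h}^\infty(N-\tilde N)P\,dr=\int_{r_h}^\infty\Big(\int_{r_h}^r\tilde NP\,d\tilde r\Big)\,d\big(N/\tilde N\big)\le0 .
$$

So $(r_h,q,u)$ is a minimizer.

Any minimizer satisfies (A1), so $f>0$ outside the horizon. It solves (2) with the natural boundary condition $Nfu'|_{r_h}=0$, which makes $u$ regular there. At infinity, $u\in\mathcal H$ excludes the growing solution $r^{1+\Delta}$. Hence it is a solution in the sense of section III.

If $\nu_j\to\nu$, minimizers at $\nu_j$ form a minimizing sequence at $\nu$. A subsequence therefore converges, as above, to a minimizer at $\nu$.

Suppose this limit is trivial. By the maximum principle, $|u_j|$ decreases in the region $r^4>4\alpha Q_j/m^2$, so $\sup|u_j|\to0$. Integrate the last equation in (2) from the horizon, using (A1), and from infinity, using $r^3Nf\ge r^3-E$. This bounds $r|u_j'|$ and $r(r-r_h)|u_j''|$ by a constant times $\sup|u_j|$. After scaling to $r_h=1$, the convergence therefore holds in the space $X$ defined below.

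## Appendix B: Solutions with small hair

Set $r_h=1$. Let $X$ be the Banach space of $C^2$ functions on $(1,\infty)$ for which $u$, $ru'$ and $r(r-1)u''$ are bounded. With $N$ and $f$ given by (2), the map

$$
\mathcal F(u,Q)=r^2\big[(Nfu')'+2N\partial_uP\big]
$$

takes $X\times\mathbb R$ smoothly into the bounded continuous functions, and it is odd in $u$. Its zeros near $u=0$ with $Q<3$ are solutions, since boundedness excludes $r^{1+\Delta}$. Its linearization at $u=0$ is

$$
L_Qv=r^2(f_0v')'-m^2v+4\alpha Qv/r^4 .
$$

The first two terms define an invertible operator, by the maximum principle and the derivative bounds used in Appendix A. The last term is compact. So $L_Q$ is Fredholm of index zero.

For $Q<Q_c$, positivity of $\mathcal E_Q$ makes $L_Q$ invertible. The implicit function theorem then excludes small hair.

At $Q_c<3$ we use the Crandall–Rabinowitz theorem [13]. It states that if the kernel of $L_{Q_c}$ is spanned by $v_c$, its range has codimension one, and $(\partial_QL)v_c$ is not in that range, then the nontrivial zeros near $(0,Q_c)$ form a single smooth curve tangent to $v_c$.

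Here the kernel is spanned by $v_c$, and the range consists of the functions orthogonal to $v_c$ with weight $r^{-2}$. The last hypothesis holds because $\partial_Q\mathcal E_Q[v_c]<0$. Since $\mathcal F$ is odd, the curve can be written as $u=\eta v_c+O(\eta^3)$, with $Q$, $\tau$ and $\nu$ smooth and even in $\eta$.
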